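The paper below computes, over any field, the cohomology of Drinfeld's associator complex for Coron's operad of arrangements, in all weights and degrees. The answer is the rank filtration of algebraic K-theory. It does not settle a named open conjecture, and it identifies the cohomology only as a graded vector space. The introduction states both limits.

```latex
\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{madef}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
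\newcommand{\Harr}{\mathrm{Harr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Tb}{\overline{T}}

\title{Arrangement operads, Koszul duality, and algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The holonomy Lie algebras of hyperplane arrangements over a field $F$ form an
operad which extends the Drinfeld--Kohno operad. We compute the cohomology of
Drinfeld's associator complex for this operad, in every weight and every degree.
The role played by graph cohomology for braid arrangements is now played by
algebraic $K$-theory: in weight $g$ one finds the $g$-th layer of Rognes' rank
filtration of $K(F)$. This yields explicit complexes for those layers which
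involve no group homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The operad formed by the complements of the braid arrangements is known for two
phenomena. The first one is Getzler's Koszul duality \cite{Getzler} between the
cohomology of those complements and that of their wonderful compactifications.
The second one is arithmetic. Drinfeld \cite{Drinfeld} studied associators by
means of a cochain complex built from the holonomy Lie algebras of the braid
arrangements and their operadic compositions. Its cocycle condition in lowest
degree is the pentagon equation. Willwacher \cite{Willwacher} related this
complex to Kontsevich's graph complex, and identified the
Grothendieck--Teichm\"uller Lie algebra with the zeroth graph cohomology.

Coron \cite{Coron} has shown that the first phenomenon has nothing to do with
braids. The Orlik--Solomon algebras of all geometric lattices form a cooperad
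over a suitable Feynman category, and Getzler's theorem holds in that
generality. The holonomy Lie algebras inherit operadic compositions as well
(see also \cite{CL}). It is then natural to ask what becomes of the second
phenomenon. In this article we answer that question for the arrangements defined
over an arbitrary field $F$.

Let us describe the complex. An arrangement is a finite set of lines in a
finite-dimensional $F$-vector space $V$ (the lines spanned by the equations of
its hyperplanes). Taking the limit over all arrangements in $V$ gives a graded
Lie algebra $\h(V)$, topologically generated over $\Q$ by one element $x_\ell$
of weight $1$ for each line $\ell\subset V$, with relations
\[
\Big[x_\ell,\sum_{m\subset W}x_m\Big]=0\qquad(\ell\subset W\subset V,\ \dim W=2).
\]
Its part of weight $g$ is the linear dual of a vector space $L_g(V)$. For each
subspace $W\subset V$, the operadic structure provides two maps
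\[
q_W:L_g(V)\to L_g(V/W),\qquad r_W:L_g(V)\to L_g(W).
\]
When $V=F^n$, we write $q_i$ for the map attached to the $i$-th coordinate line
and $r_i$ for the map attached to the $i$-th coordinate hyperplane, and we put
\[
\NN_nL_g=\bigcap_{i=1}^n\ker r_i\subset L_g(F^n),\qquad
\partial=\sum_{i=1}^n(-1)^{i-1}q_i .
\]

On the other side, Rognes \cite{Rognes} has filtered the algebraic $K$-theory
spectrum of $F$ by rank, $\KK^0\subset\KK^1\subset\cdots\subset\KK(F)$. The
$g$-th layer is governed by a representation $\St_g^\infty$ of $\GL_g(F)$, the
stable Steinberg module, which we take with rational coefficients. Here is our
main result.

\begin{theo}\label{main}
For every field $F$ and all $g\geq1$, $n\geq0$, there are isomorphisms
\[
H_n(\NN L_g)\;\simeq\;H_{n-1}(\GL_g(F);\St_g^\infty)\;\simeq\;
H_{2g+n-3}(\KK^g/\KK^{g-1};\Q).
\]
In particular there is a spectral sequence converging to $K_*(F)\otimes\Q$ whose
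first page consists of the groups $H_n(\NN L_g)$, placed in total degree
$2g+n-3$.
\end{theo}

The complex $\NN L_g$ only uses coordinate subspaces. There is a larger complex
$\CC L_g$, defined in Section~\ref{seccomplexes}, which uses every nested set
and every symmetry. It contains nothing more, apart from a universal factor. We
denote by $BQ$ Quillen's delooping of the $K$-theory space of $F$.

\begin{theo}\label{mainfull}
For every field $F$ and every $g\geq 1$ we have
\[
H_*(\CC L_g)\simeq H_*(\NN L_g)\otimes H_*(BQ;\Q).
\]
\end{theo}

In degree $2$, the analogue of the pentagon equation is a hexagon equation, with
one term for each vertex and each side of the coordinate triangle. For
$\psi\in\h_g(F^2)$ it reads
\begin{equation}\label{hexagon}
\sum_{i=1}^3(-1)^i\,(q_i^*\psi-r_i^*\psi)=0\quad\text{in }\h_g(F^3).
\end{equation}

\begin{coro}\label{corohex}
Let $g\geq2$. The space of solutions of \eqref{hexagon} is dual to
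$H_1(\GL_g(F);\St_g^\infty)$. If $F$ is a number field, it is isomorphic to the
weight $g$ part of the Lie algebra of the motivic Galois group of mixed Tate
motives over $F$. If $F$ is finite, the whole complex $\NN L_g$ is acyclic.
\end{coro}

The hexagon equation makes sense for abstract matroids, and the case of finite
fields shows that nothing survives in that generality (see
Definition~\ref{defmatroidal} for the terminology).

\begin{coro}\label{coromatroid}
Every matroidal solution of the hexagon equation of weight at least $2$ is zero.
\end{coro}

The $K$-theoretic side of this story is not ours. Galatius, Kupers and
Randal-Williams \cite{GKRW} identified the layers of the rank filtration of an
infinite field with the $E_\infty$-homology of its general linear groups. The
algebra of Steinberg modules is due to Miller, Nagpal and Patzt \cite{MNP}, and
its relation with the rank filtration to Miller, Patzt and Wilson \cite{MPW}.
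Charlton, Radchenko and Rudenko \cite{CRR} related it to symbols of multiple
polylogarithms. The closest work is that of Kupers, Rudenko and Sierra
\cite{KRS1,KRS2}. They call $\bigoplus_gH_1(\GL_g(F);\St_g^\infty)$ the
Goncharov Lie coalgebra of $F$, present it by correlators, and prove that it is
the motivic Lie coalgebra when $F$ is a number field. The assertion on number
fields in Corollary~\ref{corohex} rests on that last theorem. What we add is the
link with the operad of arrangements, and a description valid in all homological
degrees. The strategy is modelled on the use of internally connected graphs in
\cite{Willwacher}: the Steinberg algebra takes the place of the graphs without
external vertices.

We should be clear about the limits of these results. They are isomorphisms of
graded vector spaces. We do not identify Lie brackets, we do not compute the
space of all homotopy automorphisms of the operad, and we prove none of the open
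conjectures on the degeneration of the rank spectral sequence.

The article is organized as follows. Section~\ref{secprelim} collects what we
need on Orlik--Solomon algebras and Steinberg modules. In
Section~\ref{seccomplexes} we define the complexes $\NN$ and $\CC$, and compute
them for representable coefficients. In Section~\ref{seckoszul} we use Koszul
duality to express $L_g$ in terms of those coefficients. The results above are
deduced in Section~\ref{secproofs}, and Section~\ref{secdirec} contains a few
questions.

\section{Combinatorial preliminaries}\label{secprelim}

The letters $K,N,U,V,W$ denote finite-dimensional vector spaces over $F$. All
algebras, complexes and homology groups are over $\Q$. Complexes are graded
homologically, and $[k]$ raises degrees by $k$. For a group $G$ and a complex of
$G$-modules $X$, we denote by $C_*(G;X)$ the total complex of the bar
resolution, and similarly for groupoids.

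\subsection{Orlik--Solomon algebras of projective geometries}

Let $\OS(V)$ be the exterior algebra on generators $e_\ell$ of degree $1$, for
$\ell\in\PP(V)$, modulo the relations
\[
\sum_{i=0}^k(-1)^i e_{\ell_0}\cdots\widehat{e_{\ell_i}}\cdots e_{\ell_k}=0
\]
for all circuits $\{\ell_0,\dots,\ell_k\}$. This is the filtered colimit of the
Orlik--Solomon algebras of the finite subsets of $\PP(V)$. We write $e_v=e_{Fv}$
for a non-zero vector $v$, and $e_0=0$.

For a subspace $W\subset V$, Coron's cocomposition \cite[Section 4]{Coron} is
the morphism of algebras $\OS(V)\to\OS(V/W)\otimes\OS(W)$ sending $e_v$ to
$1\otimes e_v$ if $v\in W$, and to $e_{v+W}\otimes1$ otherwise. Composing with
the augmentations gives morphisms
\[
q_W:\OS(V)\to\OS(V/W),\qquad r_W:\OS(V)\to\OS(W).
\]
Together with the obvious morphisms induced by injections, the $q_W$ make $\OS$
a functor on all linear maps, with $\OS(f)(e_v)=e_{f(v)}$. The morphism $r_W$
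keeps $e_v$ if $v\in W$ and kills it otherwise.

We put $\St(V)=\OS^{\dim V}(V)$, placed in degree $\dim V$. Brieskorn's
decomposition reads
\[
\OS(V)=\bigoplus_{U\subset V}\St(U).
\]
Let $D(V)$ be the complex with basis the flags
$0=V_0\subsetneq\cdots\subsetneq V_p=V$ in degree $p$, and with differential
$\sum_{0<i<p}(-1)^i(\text{delete }V_i)$. We use the following classical facts,
due to Solomon, Tits and Folkman (see \cite{OT} and \cite[Section 2]{GKRW}).
The homology of $D(V)$ is $\St(V)$, the monomial $e_{v_1}\cdots e_{v_n}$
corresponding to the alternating sum of the $n!$ complete flags defined by the
basis $(v_i)$. Thus $\St(V)$ is the Steinberg module. Moreover, for a fixed
basis $(b_i)$ of $V$, the monomials $e_{ub_1}\cdots e_{ub_n}$ with $u$ upper
unitriangular form a basis of $\St(V)$.

The next lemma goes back to Reeder \cite{Reeder}.

\begin{lemma}\label{complements}
For every subspace $N\subset V$, multiplication induces an isomorphism
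\[
\bigoplus_{U\,:\,N\oplus U=V}\St(N)\otimes\St(U)\xrightarrow{\ \sim\ }\St(V).
\]
\end{lemma}

\begin{proof}
Choose a basis $(b_i)$ of $V$ whose first $k$ vectors span $N$. Giving an upper
unitriangular matrix $u$ amounts to giving the complement
$U=\langle ub_{k+1},\dots,ub_n\rangle$, together with upper unitriangular
automorphisms of $N$ and of $V/N\simeq U$. So the morphism sends a basis
bijectively to a basis.
\end{proof}

\subsection{Holonomy Lie algebras}

For an augmented graded commutative algebra $A$ with augmentation ideal
$\overline A$, the Harrison complex $\Harr(A)$ is the reduced bar construction
modulo shuffle products. Its part of word length $p$ is
$\Lie^c(p)\otimes_{\mathbb S_p}(\overline A[1])^{\otimes p}$, where $\Lie^c$ is
the Lie cooperad. In characteristic zero it is a direct summand of the bar
construction, and it computes the derived indecomposables of $A$ shifted by one
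(see \cite{Barr} and \cite[Chapter 4]{Loday}). In particular the natural
morphism
\begin{equation}\label{harrsum}
\Harr(A)\oplus\Harr(A')\longrightarrow\Harr(A\otimes A')
\end{equation}
is a quasi-isomorphism.

Let $\Harr(\OS(V))_g$ be the subcomplex spanned by the words whose letters have
total degree $g$ in $\OS(V)$. A word of length $p\leq g$ has homological degree
$g+p$.

\begin{madef}
We denote by $L_g(V)$ the space of cycles of word length $g$ in
$\Harr(\OS(V))_g$.
\end{madef}

The linear dual of $L_g(V)$ is the space of Lie polynomials of weight $g$ in the
dual of $\OS^1(V)$, modulo the relations dual to the product
$\Lambda^2\OS^1(V)\to\OS^2(V)$. This is the space $\h_g(V)$ of the introduction.
The morphism $r_W^*$ sends $x_\ell$ to $x_\ell$, and $q_W^*$ sends $x_m$ to the
sum of the $x_\ell$ over the lines $\ell$ mapping onto $m$. Notice that
$L_g(V)=0$ when $\dim V\leq1$ and $g\geq2$.

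\begin{lemma}\label{oskoszul}
The inclusion $L_g(V)[2g]\to\Harr(\OS(V))_g$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Fix a complete flag $V_1\subset\cdots\subset V_n=V$, and let $E\subset\PP(V)$ be
finite. Enlarge $E$ so that for each $i$ it contains a line of $V_i$ which is
not in $V_{i-1}$. Then, for $i=n,\dots,2$ in turn, add to $E$ the lines
$(\ell+\ell')\cap V_{i-1}$, where $\ell\neq\ell'$ range over the elements of $E$
contained in $V_i$ but not in $V_{i-1}$. In the resulting finite matroid, each
$E\cap\PP(V_{i-1})$ is a modular hyperplane of $E\cap\PP(V_i)$. This matroid is
therefore supersolvable, and its Orlik--Solomon algebra is Koszul \cite{SY}.

Hence $\OS(V)$ is a filtered colimit of Koszul algebras, and the homology of its
bar construction in weight $g$ is concentrated in word length $g$. The same
holds for the direct summand $\Harr(\OS(V))_g$.
\end{proof}

\subsection{The Steinberg algebra and the rank filtration}

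The products $\St(K_1)\otimes\St(K_2)\to\St(K_1\oplus K_2)$ make $\St$ a graded
commutative algebra in the category of functors on the groupoid of vector
spaces, with the convolution product \cite{MNP}. Its Harrison complex, evaluated
at $K$, is the complex of $\GL(K)$-modules
\[
\HH(K)=\bigoplus_{p\geq1}\ \Lie^c(p)\otimes_{\mathbb S_p}
\bigoplus_{\substack{K=K_1\oplus\cdots\oplus K_p\\ K_i\neq0}}
\St(K_1)[1]\otimes\cdots\otimes\St(K_p)[1],
\]
whose differential multiplies adjacent letters. The following statement is the
only input from $K$-theory in the proofs of Theorems~\ref{main}
and~\ref{mainfull}.

\begin{theo}[\cite{Rognes}, {\cite[Section 1]{MPW}}]\label{mpw}
For $g\geq1$, the homology of $\HH(F^g)$ is the stable Steinberg module
$\St_g^\infty$, concentrated in degree $2g$. Moreover
\[
H_d(\KK^g/\KK^{g-1};\Q)\simeq H_{d-2g+2}(\GL_g(F);\St_g^\infty).
\]
\end{theo}

Here is how this is read from \cite{MPW}. The layer $\KK^g/\KK^{g-1}$ is the
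homotopy orbit spectrum of the stable building, whose homology is $\St_g^\infty$
in degree $2g-2$. The $k$-th space of the stable building is the $(k-1)$-fold
bar construction of the first one, and the rational chains of the first one are
quasi-isomorphic to the algebra $\St$. So the rational chains of the stable
building are the derived indecomposables of $\St$ shifted by $-1$, that is,
$\HH(F^g)[-2]$.

\section{The Drinfeld complexes}\label{seccomplexes}

\subsection{Coefficient systems}

\begin{madef}
A \emph{coefficient system} is a functor $X$ from vector spaces and linear maps
to non-negatively graded complexes, together with morphisms $r_W:X(V)\to X(W)$
for all subspaces $W\subset V$. We require that $r_V$ be the identity of $X(V)$,
that the $r_W$ be transitive, and that
\begin{equation}\label{basechange}
r_{W'}\circ X(f)=X(f|_{f^{-1}W'})\circ r_{f^{-1}W'}
\end{equation}
for every linear map $f:V\to V'$ and every subspace $W'\subset V'$.
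\end{madef}

By \eqref{basechange}, for $W\subset W'\subset V$ the two natural ways of going
from $X(V)$ to $X(W'/W)$ agree, and these morphisms to subquotients compose.

\begin{ex}
One checks on generators that $\OS$ is a coefficient system, and therefore so
are $\Harr(\OS(-))_g$ and $L_g$.
\end{ex}

\begin{ex}
For a vector space $K$, put $R_K(V)=\Q[\Hom(K,V)]$. Linear maps act by
composition, and $r_W$ keeps $\varphi:K\to V$ if $\im\varphi\subset W$ and kills
it otherwise. The zero maps span a subsystem, which is the constant system $\Q$.
We put $\Rb_K=R_K/\Q$. The group $\GL(K)$ acts on these three systems, and it
acts trivially on $\Q$.
\end{ex}

\subsection{The small complex}

For a coefficient system $X$, let $q_i:X(F^n)\to X(F^{n-1})$ be induced by
forgetting the $i$-th coordinate, let $r_i$ be the restriction to the $i$-th
coordinate hyperplane, and let $\iota_i$ be induced by the inclusion of that
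hyperplane. We define $\NN X$ as the total complex of
\[
\NN_nX=\bigcap_{i}\ker r_i\subset X(F^n),\qquad\partial=\sum_i(-1)^{i-1}q_i .
\]
By \eqref{basechange}, $\partial$ preserves these subcomplexes, we have
$r_i\iota_i=q_i\iota_i=\mathrm{Id}$, and the idempotents $\iota_ir_i$ commute.
So $\NN_nX$ is the image of the idempotent $\prod_i(1-\iota_ir_i)$. It follows
that $\NN$ is exact and preserves quasi-isomorphisms.

\begin{lemma}\label{smallrep}
If $K\neq0$, there is a $\GL(K)$-equivariant quasi-isomorphism
$\NN\Rb_K\to\Q[1]$.
\end{lemma}

\begin{proof}
A linear map $K\to F^n$ is a sequence of $n$ linear forms on $K$. For $n\geq1$,
the space $\NN_n\Rb_K=\NN_nR_K$ has for basis the sequences of $n$ non-zero
linear forms, and $\partial$ is the alternating sum of the deletions. Besides,
$\NN_0\Rb_K=0$. Up to a shift by one, this is the chain complex of the
contractible simplicial set of all sequences in the non-empty set
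$K^*\setminus\{0\}$. Its augmentation is the required morphism.
\end{proof}

\subsection{The full complex}

The spanning nested sets of a maximal building set are flags. Let $S_p$ be the
groupoid whose objects are the flags $V_0\subset\cdots\subset V_p$ of
finite-dimensional subspaces of $F^\infty$, and whose morphisms are the
isomorphisms $V_p/V_0\to V_p'/V_0'$ preserving the flags. Deleting and repeating
terms makes $S_\bullet$ a simplicial groupoid. This is Waldhausen's construction
\cite{Waldhausen}, and its realization is homotopy equivalent to $BQ$.

\begin{madef}
For a coefficient system $X$, we denote by $\CC X$ the total complex of the
normalization of the simplicial complex of vector spaces
\[
[p]\longmapsto C_*\big(S_p;X(V_p/V_0)\big).
\]
The inner faces act by the identity on coefficients, and the two outer faces act
by the morphisms to subquotients.
\end{madef}

Normalizing means that we only keep the strictly increasing flags. The functor
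$\CC$ is exact and preserves quasi-isomorphisms, and $\CC\Q$ computes
$H_*(BQ;\Q)$. A strictly equivariant cochain of $\CC L_g$ assigns an element of
$\h_g(V)$ to each flag in $V$, and its differential either forgets a term of the
flag or applies an operadic composition. This is the exact counterpart of
Drinfeld's complex.

Filter $\CC\Q$ by $c=\dim V_p/V_0$. The outer faces lower $c$, so the graded
piece $\gr_c\CC\Q$ is quasi-isomorphic to $C_*(\GL_c(F);D(F^c))$.

\begin{prop}\label{fullrep}
If $K\neq0$, the complex $\CC R_K$ is acyclic. Consequently $\CC\Rb_K$ is
isomorphic to $\CC\Q[1]$, with trivial action, in the derived category of
$\GL(K)$-modules.
\end{prop}

\begin{proof}
To lighten the notation we write flags modulo their first term, so that $V_0=0$
and $V_p=V$. The complex $\CC R_K$ is built on pairs consisting of a strict flag
in $V$ and a linear map $\varphi:K\to V$. Filter it by $c=\dim V/\im\varphi$.
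The last face is either zero or lowers $c$. The first face does not increase
$c$, and preserves it exactly when $V_1\subset\im\varphi$. It is enough to show
that each $\gr_c\CC R_K$ is acyclic.

Let $P(K)$ be the complex with basis the chains
$N_0\subsetneq\cdots\subsetneq N_a=K$ in degree $a\geq0$, and with differential
$\sum_{0\leq i<a}(-1)^i(\text{delete }N_i)$. Up to a shift, this is the
augmented chain complex of the poset of proper subspaces of $K$. That poset has
a smallest element, so $P(K)$ is acyclic. Define
\[
\pi:\gr_c\CC R_K\longrightarrow P(K)\otimes\gr_c\CC\Q
\]
as follows. If $\im\varphi$ is not a term of the flag, the pair is sent to zero.
If $\im\varphi=V_a$, it is sent to
\[
(\varphi^{-1}V_0\subsetneq\cdots\subsetneq\varphi^{-1}V_a)\otimes
(V_a\subsetneq\cdots\subsetneq V_p).
\]
The first factor is unchanged by isomorphisms of pairs, so this makes sense on
groupoid chains.

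We check that $\pi$ is a chain map. If $\im\varphi$ is not a term of the flag,
the same is true after applying any face which preserves $c$. If
$\im\varphi=V_a$, the faces of index less than $a$ give the differential of
$P(K)$, and the inner faces of index greater than $a$ give the differential of
$\gr_c\CC\Q$. The face of index $a$ is killed by $\pi$ if $0<a<p$, and vanishes
in the graded complex otherwise.

To see that $\pi$ is a quasi-isomorphism, filter its source by the dimension of
$\im\varphi$ and its target by the dimension of $K/N_0$. Both graded complexes
split according to $N=\ker\varphi=N_0$. Put $K'=K/N$ and $U=F^c$. There is a
single isomorphism class of pairs $(V,\varphi)$ with these invariants, namely
$V=K'\oplus U$, and its automorphism group is $\Hom(U,K')\rtimes\GL(U)$. On the
corresponding summand, $\pi$ becomes
\[
C_*\big(\Hom(U,K')\rtimes\GL(U);D(K'\oplus U)\big)\longrightarrow
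C_*\big(\GL(U);D(K')\otimes D(U)\big),
\]
induced by keeping the flags which pass through $K'$. On the homology of $D$,
this gives a morphism $\St(K'\oplus U)\to\St(K')\otimes\St(U)$. It is invariant
under $\Hom(U,K')$, and it is a left inverse of the product, as one sees on the
alternating sum of flags attached to a basis. The group $\Hom(U,K')$ acts simply
transitively on the complements of $K'$. By Lemma~\ref{complements},
$\St(K'\oplus U)$ is therefore the module induced from $\St(K')\otimes\St(U)$,
and Shapiro's lemma shows that $\pi$ is a quasi-isomorphism.

The last assertion follows from the equivariant exact sequence
$0\to\Q\to R_K\to\Rb_K\to0$.
\end{proof}

\section{Koszul duality and Steinberg homology}\label{seckoszul}

In this section we express $L_g$ in terms of the systems $\Rb_K$. The idea is to
resolve Orlik--Solomon algebras by allowing linear maps $K\to V$ which are not
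injective, and then to pass to Koszul duals.

\subsection{A free extension of the Orlik--Solomon algebra}

For a vector space $V$, put
\[
A(V)=\bigoplus_{g\geq0}H_*\big(\GL_g(F);\St(F^g)\otimes R_{F^g}(V)\big).
\]
The integer $g$ is called the weight, and the degree of a class is the sum of
its weight and of its degree in group homology. Direct sum of vector spaces, the
product of $\St$ and the bijections
\[
\Hom(K_1,V)\times\Hom(K_2,V)\simeq\Hom(K_1\oplus K_2,V)
\]
make $A(V)$ a graded commutative algebra, equal to $\Q$ in weight $0$. The zero
maps span a subalgebra $A(0)$.

The group $\GL_g(F)$ acts freely on the injective maps $F^g\to V$, with one
orbit for each subspace $U$ of dimension $g$. That orbit contributes a copy of
$\St(U)$ to $A(V)$. By Brieskorn's decomposition we obtain a linear map
$j:\OS(V)\to A(V)$. In the other direction, the formula
$\alpha\otimes\varphi\mapsto\OS(\varphi)(\alpha)$ defines a morphism of algebras
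$\rho:A(V)\to\OS(V)$, which is zero on higher group homology. We have
$\rho j=\mathrm{Id}$, and $\rho$ kills the part of $A(0)$ of positive weight.

\begin{lemma}\label{tensor}
The map $j$ is a morphism of algebras, and multiplication induces an isomorphism
\[
A(0)\otimes\OS(V)\xrightarrow{\ \sim\ }A(V).
\]
\end{lemma}

\begin{proof}
The classes $j(e_\ell)$ have degree $1$, so they anticommute and square to zero.
If $\ell_1,\dots,\ell_k$ are independent, then
$j(e_{\ell_1})\cdots j(e_{\ell_k})=j(e_{\ell_1}\cdots e_{\ell_k})$ by definition
of the product. Every monomial in the relation attached to a circuit is of this
form, so the $j(e_\ell)$ satisfy the Orlik--Solomon relations. They define a
morphism of algebras, which agrees with $j$ on independent monomials and hence
everywhere.

Fix a subspace $U\subset V$ and an integer $g\geq\dim U$. The maps $F^g\to V$
with image $U$ form a single orbit. Write $F^g=N\oplus U$ and choose the
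projection onto $U$ as a base point. Its stabilizer is
$\Hom(U,N)\rtimes\GL(N)$. By Lemma~\ref{complements}, the representation
$\St(N\oplus U)$ of that stabilizer is induced from the representation
$\St(N)\otimes\St(U)$ of $\GL(N)$. Applying Shapiro's lemma twice, we find that
multiplication identifies
\[
H_*(\GL(N);\St(N))\otimes\St(U)
\]
with the contribution of this orbit to $A(V)$. It remains to sum over $U$ and
$g$.
\end{proof}

\subsection{The Koszul dual statement}

Fix $g\geq1$ and put $K=F^g$. We define two coefficient systems by
\[
T_g(V)=C_*\big(\GL(K);\HH(K)\otimes R_K(V)\big),\qquad
\Tb_g(V)=C_*\big(\GL(K);\HH(K)\otimes\Rb_K(V)\big).
\]
For a word $[\alpha_1|\cdots|\alpha_p]$ with $\alpha_i\in\St(K_i)$ and a linear
map $\varphi:K\to V$, put
\[
\rho\big([\alpha_1|\cdots|\alpha_p]\otimes\varphi\big)=
\big[\OS(\varphi|_{K_1})(\alpha_1)\,\big|\cdots\big|\,
\OS(\varphi|_{K_p})(\alpha_p)\big].
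\]
This formula is $\GL(K)$-invariant, compatible with shuffles and with the
differentials, and it gives zero when $\varphi=0$. Together with the
augmentation of the bar resolution, it defines a chain map
\[
\rho:\Tb_g(V)\longrightarrow\Harr(\OS(V))_g,
\]
which is natural with respect to linear maps. It also commutes with $r_W$.
Indeed, $r_W$ keeps the $i$-th letter on the right if $\varphi(K_i)\subset W$
and kills it otherwise, and we have $\varphi(K_i)\subset W$ for all $i$ exactly
when $\im\varphi\subset W$. So $\rho$ is a morphism of coefficient systems.

\begin{prop}\label{key}
The morphisms of coefficient systems
\[
\Tb_g\xrightarrow{\ \rho\ }\Harr(\OS(-))_g\longleftarrow L_g[2g]
\]
are quasi-isomorphisms.
\end{prop}

\begin{proof}
The second morphism was treated in Lemma~\ref{oskoszul}. For the first one,
filter all the complexes by word length. These filtrations are finite.

The group $\GL(K)$ acts transitively on the ordered decompositions
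$K=K_1\oplus\cdots\oplus K_p$ with given dimensions, with stabilizer
$\prod_i\GL(K_i)$, and we have $R_K(V)=\bigotimes_iR_{K_i}(V)$. Rational
homology commutes with coinvariants under $\mathbb S_p$. By Shapiro's lemma and
the K\"unneth formula, the first page of the spectral sequence of $T_g(V)$ in
word length $p$ is therefore the weight $g$ part of
\[
\Lie^c(p)\otimes_{\mathbb S_p}\big(\overline{A(V)}[1]\big)^{\otimes p}.
\]
The first differential multiplies adjacent letters, so that page is the complex
$\Harr(A(V))_g$.

The zero map spans a $\GL(K)$-equivariant direct summand of $R_K(V)$. The first
page for $\Tb_g(V)$ is thus
\[
\Harr(A(V))_g\,/\,\Harr(A(0))_g .
\]
The first page for $\Harr(\OS(V))_g$ is that complex itself, and the morphism
between the first pages is induced by $\rho:A(V)\to\OS(V)$. By
Lemma~\ref{tensor} and \eqref{harrsum}, the morphism $j$ induces a
quasi-isomorphism from $\Harr(\OS(V))_g$ to the quotient above. Since
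$\rho j=\mathrm{Id}$, the morphism $\rho$ is an isomorphism on the second pages,
and hence a quasi-isomorphism.
\end{proof}

\section{Computation of the Drinfeld complexes}\label{secproofs}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $K=F^g$. The functor $\NN$ preserves quasi-isomorphisms and commutes with
direct sums and with tensor products by a fixed complex. Using successively
Proposition~\ref{key}, Lemma~\ref{smallrep} and Theorem~\ref{mpw}, we obtain
quasi-isomorphisms
\begin{align*}
\NN L_g[2g]\;\simeq\;\NN\Tb_g
&=C_*\big(\GL(K);\HH(K)\otimes\NN\Rb_K\big)\\
&\simeq C_*\big(\GL(K);\HH(K)\big)[1]\;\simeq\;
C_*\big(\GL(K);\St_g^\infty\big)[2g+1].
\end{align*}
This gives the first isomorphism, and the second one is Theorem~\ref{mpw}. The
spectral sequence is that of the rank filtration in rational homology. It
converges to $H_*(\KK(F);\Q)=K_*(F)\otimes\Q$.
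\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainfull}]
The same argument, with Proposition~\ref{fullrep} in place of
Lemma~\ref{smallrep}, gives
\[
\CC L_g[2g]\;\simeq\;C_*\big(\GL(K);\HH(K)\otimes\CC\Rb_K\big)\;\simeq\;
C_*\big(\GL(K);\St_g^\infty\big)[2g+1]\otimes\CC\Q .
\]
We conclude by the K\"unneth formula and Theorem~\ref{main}.
\end{proof}

\begin{ex}
In weight $1$ we have $L_1(V)=\Q[\PP(V)]$, and $\NN_nL_1$ has for basis
$(F^\times)^n/F^\times$ when $n\geq1$. So $\NN L_1$ is the homogeneous bar
complex of the group $F^\times$, shifted by one. This agrees with
$\St_1^\infty=\Q$.
\end{ex}

\subsection{The hexagon equation}

\begin{proof}[Proof of Corollary~\ref{corohex}]
Since $g\geq2$, we have $L_g(F)=0$. Hence $\NN_1L_g=0$, $\NN_2L_g=L_g(F^2)$, and
the dual of $H_2(\NN L_g)$ is the space of those $\psi\in\h_g(F^2)$ which vanish
on $\partial\NN_3L_g$. Consider the operator
\[
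\sum_{i=1}^3(-1)^{i-1}(q_i-r_i):L_g(F^3)\to L_g(F^2).
\]
It agrees with $\partial$ on $\NN_3L_g$. It vanishes on the image of each
$\iota_k$, because $(q_k-r_k)\iota_k=0$ while the other terms factor through
$L_g(F)=0$. These subspaces span $L_g(F^3)$. So the dual of $H_2(\NN L_g)$ is
the space of solutions of \eqref{hexagon}, and the first assertion follows from
Theorem~\ref{main}.

If $F$ is a number field, then by \cite{KRS2} the weight $g$ part
$H_1(\GL_g(F);\St_g^\infty)$ of the Goncharov Lie coalgebra is isomorphic to the
weight $g$ part of the Lie coalgebra of mixed Tate motives over $F$. This gives
the second assertion.

If $F$ is finite then so is $\GL_g(F)$, and Theorem~\ref{main} gives
$H_n(\NN L_g)=0$ for $n\geq2$. In degrees $0$ and $1$ the complex is zero.
\end{proof}

Every finite simple matroid $M$ has a holonomy Lie algebra $\h(M)$, with one
generator for each element and relations indexed by the flats of rank $2$ as
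above. The morphisms $q^*$ and $r^*$ are given by the same formulas as before,
contractions being simplified.

\begin{madef}\label{defmatroidal}
A \emph{matroidal solution} of weight $g$ is a family of elements
$\psi(M;a,b)\in\h_g(M)$, indexed by the finite simple matroids $M$ of rank $2$
with an ordered basis $(a,b)$, which satisfies the following conditions.
\begin{enumerate}
\item It is invariant under isomorphisms.
\item For $c\neq a,b$, setting $x_c=0$ sends $\psi(M;a,b)$ to
$\psi(M\setminus c;a,b)$.
\item Equation \eqref{hexagon} holds in every finite simple matroid of rank $3$
with an ordered basis $(a_1,a_2,a_3)$. Here $q_i^*$ is applied to the element
attached to the contraction of $a_i$, and $r_i^*$ to the element attached to the
flat spanned by the two other basis elements.
\end{enumerate}
\end{madef}

\begin{proof}[Proof of Corollary~\ref{coromatroid}]
Let $F$ be a finite field, and apply condition (3) to $\PP(F^3)$ with its
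standard basis. By condition (1), the element of $\h_g(F^2)$ attached to
$\PP(F^2)$ is a solution of \eqref{hexagon}. It is zero by
Corollary~\ref{corohex}. Every finite simple matroid of rank $2$ with an ordered
basis is obtained by deletions from $\PP(F^2)$ once $F$ is large enough, so
condition (2) finishes the proof.
\end{proof}

\section{Further directions}\label{secdirec}

\subsection{Lie structures}
Graph cohomology is a Lie algebra acting on the operad of braid arrangements up
to homotopy. We expect that the dual of $\bigoplus_gH_*(\NN L_g)$ acts in the
same way on the operad of arrangements over $F$, and that in degree $2$ its
bracket is dual to the cobracket of \cite{KRS1}. One difficulty is that a
projective geometry over an infinite field has infinitely many flats, so that
the full complex of derivations mixes direct sums and products.

\subsection{Other classes of matroids}
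Our argument uses the modularity of projective geometries twice, in
Lemmas~\ref{complements} and~\ref{oskoszul}. It would be interesting to know
what replaces $K$-theory for the matroids representable over a partial field.
Such a theory should interpolate between graph cohomology and
Theorem~\ref{main}.

\end{document}
```
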